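\documentclass[prl,aps,twocolumn,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Arbitrary lattice geometries with on-site interactions in a synthetic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raman transitions in a tilted optical lattice are known to produce a few particular geometries with a synthetic dimension. Only the tunneling follows these geometries, because atoms in one well interact whatever their synthetic distance. We lift both restrictions. With a state-dependent tilt, one multi-tone pair of global beams sets every Raman link independently. An exact operator identity then turns the state-independent contact interaction into one that is on-site in both dimensions, by moving atoms between neighboring wells only. Its cost in interaction phase is a factor below 2 for fermions and below 4 for bosons, for any synthetic width, and for fermions it is the least possible. Hubbard models of arbitrary geometry and flux follow, with explicit error bounds and without Feshbach resonances.
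\end{abstract}

\maketitle

A lattice model is specified by its tunnelings and its interactions, and optical lattices offer unusual control over both \cite{book}. Internal atomic states enlarge this toolbox, since they can serve as the sites of an additional dimension \cite{Boada}. Raman couplings thread a magnetic flux through the resulting strip \cite{Celi}, whose chiral edge states have been observed \cite{edge}.

Suszalski and Zakrzewski \cite{SZ} showed that the strip need not be square. In a tilted lattice a Raman process can change the well and the internal state at once. In this way they obtained triangular and Harper lattices with three beams, and a honeycomb lattice with five. Zigzag \cite{zigzag} and Haldane \cite{Priestley} lattices have also been proposed, each with its own optical setup. Control of individual links has been developed in other settings, by local driving \cite{Nixon} and in momentum space \cite{Gadway}. In a recent two-dimensional momentum lattice, each tone still drives a whole family of links \cite{Wang}.

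Interactions are the harder problem. They have infinite range along the synthetic dimension, which is an obstacle to two-dimensional correlated phases \cite{Barbiero,Geraghty}. Separating the internal states in space \cite{Chalopin} uses up a real dimension. The work closest to ours is that of Barbiero \emph{et al.} \cite{Barbiero}, who pulse the intra-state scattering lengths of $M$ bosonic levels one after another. This requires a Feshbach resonance for each level and negligible inter-state collisions, and it reduces the interaction strength by a factor $M$. It does not apply when all scattering lengths are equal, as for the nuclear spin states of $^{173}$Yb or $^{87}$Sr. Programmability and universality are also known for real-space lattices with globally controlled Hubbard parameters \cite{Tabares,Hu,Calliari}.

In this letter we show that the mixing of real and synthetic dimensions introduced in \cite{SZ} can produce every geometry that fits in the strip, and can make the interactions follow that geometry. The scattering length is fixed and the same for all states.

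We take $L$ wells along $x$, with $L$ even, and $S$ internal levels, and set $\hbar=1$. An \emph{orbital} $(j,\mu)$ is the lowest-band Wannier-Stark state \cite{Gluck} of level $\mu$ in well $j$. The tilt depends on the level, through a gradient of the magnetic field or of a vector light shift, so that
\begin{equation}
E_{j\mu}=\epsilon_\mu+(F+G\mu)j,\qquad G>0 .
\end{equation}
Two Raman beams illuminate the whole chain. One is strong and monochromatic, and the other is weak and modulated. A \emph{link} $e$ leads from $(j,\mu)$ to $(j+r,\mu+s)$, with $r=0,\pm1$ and $s=1,2$. Its operator is $A_e=a^\dagger_{j+r,\mu+s}a_{j\mu}$. Nonlinear level shifts give each pair $\kappa=(\mu,\mu+s)$ its own frequency window. We call $\kappa$ a \emph{channel} and denote the drive in its window by $\Omega_\kappa(t)$. The Hamiltonian is
\begin{align}
H(t)={}&\sum_{j,\mu}E_{j\mu}n_{j\mu}+UV\nonumber\\
&+\sum_\kappa\sum_{e\in\kappa}\left[c_e\Omega_\kappa(t)A_e+{\rm h.c.}\right],\label{H}\\
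V={}&\frac12\sum_jN_j(N_j-1),\qquad N_j=\sum_\mu n_{j\mu}.
\end{align}
The constant $c_e$ is a Clebsch-Gordan factor times the matrix element of $e^{-iqx}$ between the two orbitals, $q$ being the momentum transfer \cite{Miyake,SZ}. We assume only that $c_e\ne0$, and put $\gamma=\max|c_e|/\min|c_e|$. If the atom has no $s=2$ couplings, these links are omitted, which affects only some of the examples. All results below are statements about the model \eqref{H}.

\textit{Emerging lattices of arbitrary shape.}
The resonance frequency of a link is
\begin{equation}\label{nu}
\nu_e=\epsilon_{\mu+s}-\epsilon_\mu+[F+G(\mu+s)]r+Gsj .
\end{equation}
We choose $F/G$ to be an integer plus $1/3$. Within a channel, $\nu_e$ modulo $G$ then determines $r$, after which $\nu_e$ determines $j$. Distinct links of a channel therefore differ in frequency by a nonzero multiple of
\begin{equation}
\Delta=G/3 ,
\end{equation}
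however long the chain is, and each can be given its own tone. This combines gradient addressing \cite{Schrader} with the multi-tone method of \cite{Gadway}. A gradient and a Raman comb were used together in \cite{comb} to build a flux lattice.

One might fear that the many off-resonant tones acting on each link spoil a long chain. Their effect grows at most logarithmically.

\textbf{Result 1.} \emph{Let $K=\sum_eJ_eA_e+{\rm h.c.}$, with arbitrary complex amplitudes $|J_e|\le J$, and apply}
\begin{equation}\label{cw}
\Omega_\kappa(t)=\sum_{e\in\kappa}\frac{J_e}{c_e}\,e^{-i\nu_et}.
\end{equation}
\emph{Put $b=12\gamma J$ and $\xi=2b[1+\ln(20SL)]/\Delta$. If $\xi\le1/4$, the interaction-picture propagator of one atom obeys}
\begin{equation}\label{err1}
\|\mathcal U(t)-e^{-iKt}\|\le\xi\,(4+3bt),\qquad t\ge0 .
\end{equation}

The proof is in the Supplementary material. The steps $(r,s)=(0,1)$ and $(1,1)$ form a square lattice, and adding $(1,2)$ makes it triangular. Switching off all links that touch an orbital with $j$ and $\mu$ both even turns these two into the Lieb and kagome lattices. Removing from the triangular lattice the links between $\mu\equiv1$ and $\mu\equiv2\pmod3$ gives the dice lattice. Removing from the square lattice the $(1,1)$ links that start at odd $\mu$ gives the honeycomb. In each case the flux through every plaquette is free, and only the waveform has to be changed.

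\textit{Emerging on-site interactions.}
We now group the orbitals into the \emph{sites} $\alpha=(j,m)$ of a strip of width $M\ge2$. For bosons $S=M$, and a site is one orbital. For fermions $S=2M$, and a site consists of two orbitals called $\uparrow$ and $\downarrow$. In both cases the desired interaction is
\begin{equation}
D=\frac12\sum_\alpha n_\alpha(n_\alpha-1),
\end{equation}
where $n_\alpha$ is the total occupation of the site.

By a \emph{frame} we mean a single-particle unitary $u$, applied to all atoms. The sequence $u$, $e^{-i\theta V}$, $u^\dagger$ gives $e^{-i\theta V_u}$, where $V_u=u^\dagger Vu$. Combining frames is the method of average Hamiltonians \cite{Waugh}, and our use of Hadamard sign patterns comes from spin decoupling \cite{Leung}. Frames made of local phases can reshape tunnelings \cite{Kum}, but they leave $V$ unchanged. So does any rotation within the wells. A product of a spatial and an internal unitary does not help either, since $V_u$ then keeps the SU($S$) symmetry that $D$ lacks. The frames must mix the two dimensions.

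\textbf{Result 2.} \emph{There are frames $u_f$, acting within the pairs of wells $(1,2),(3,4),\dots$, and real weights $w_f$ such that, for any number of atoms,}
\begin{equation}\label{id}
\sum_fw_fV_{u_f}=D .
\end{equation}
\emph{At most $2M^2+3M$ frames are needed, and $4M-1$ suffice if $M$ is a power of two. The cost $W=\sum_f|w_f|$ is}
\begin{equation}\label{W}
W_{\rm F}=\frac{4M-3}{2M-1}<2,\qquad W_{\rm B}=\frac{4M-2}{M+1}<4
\end{equation}
\emph{for fermions and bosons, respectively.}

All pairs of wells are treated alike, so in the derivation we restrict every operator to wells 1 and 2. They contain $2M$ sites. Colons denote normal ordering, and $P=\frac12\no{(N_1+N_2)^2}$ counts pairs of atoms. With $Z=u^\dagger(N_1-N_2)u$ we have
\begin{equation}\label{Vu}
V_u=\tfrac12P+\tfrac14\no{Z^2}.
\end{equation}
Any one-body operator whose matrix has $S$ eigenvalues $+1$ and $S$ eigenvalues $-1$ equals $Z$ for some frame. We shall average over two families of frames and subtract the averages.

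The positive family redistributes whole sites between the wells. It has $Z=\sum_\alpha\zeta_\alpha n_\alpha$, with random signs that are \emph{balanced}, $\sum_\alpha\zeta_\alpha=0$. By \eqref{Vu},
\begin{equation}\label{plus}
\langle V\rangle_+=\frac12\Big(P+D+\sum_{\alpha<\beta}\langle\zeta_\alpha\zeta_\beta\rangle\,n_\alpha n_\beta\Big).
\end{equation}
Note also that $\sum_{\alpha<\beta}n_\alpha n_\beta=P-D$.

For fermions we take all balanced patterns with equal probability. Symmetry and balance give $\langle\zeta_\alpha\zeta_\beta\rangle=-1/(2M-1)$ for $\alpha\ne\beta$, so
\begin{equation}
\langle V\rangle_+=\frac{(M-1)P+MD}{2M-1}.
\end{equation}
The negative family sends the two spin states of each site to different wells. It has $Z=\sum_\alpha\zeta_\alpha(n_{\alpha\uparrow}-n_{\alpha\downarrow})$, with pairwise uncorrelated signs, $\langle\zeta_\alpha\zeta_\beta\rangle=\delta_{\alpha\beta}$. Since $\no{(n_\uparrow-n_\downarrow)^2}=-2n_\uparrow n_\downarrow$, we get $\langle V\rangle_-=(P-D)/2$. Eliminating $P$,
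\begin{equation}\label{idF}
D=\langle V\rangle_+-\frac{2M-2}{2M-1}\,\langle V\rangle_- .
\end{equation}

Two bosons in one orbital cannot be separated in this way, so we use beam splitters instead. Define
\begin{gather}
X_m=a_{1m}^\dagger a_{2m}+{\rm h.c.},\qquad
Y_m=-ia_{1m}^\dagger a_{2m}+{\rm h.c.},\nonumber\\
C=\sum_mn_{1m}n_{2m}.
\end{gather}
The negative family has $Z=\sum_m\zeta_mX_m$ or $Z=\sum_m\zeta_mY_m$ with equal probability, again with pairwise uncorrelated signs. Pair tunneling cancels in $\no{X_m^2}+\no{Y_m^2}=4n_{1m}n_{2m}$, and therefore $\langle V\rangle_-=(P+C)/2$.

The positive family must now produce the same combination $P+C$. Call level $m$ \emph{split} if $\zeta_{1m}\ne\zeta_{2m}$. For odd $M$ we choose uniformly among the balanced patterns with one split level. For even $M$ we choose zero or two split levels with equal probability, and then a uniform balanced pattern of that kind. Each level is split with probability $1/M$, so $\langle\zeta_{1m}\zeta_{2m}\rangle=1-2/M$. By symmetry, all pairs of sites in different levels have the same correlation $\lambda$. Balance gives $1+(1-2/M)+(2M-2)\lambda=0$, that is, $\lambda=-1/M$. Equation \eqref{plus} becomes
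\begin{equation}
\langle V\rangle_+=\frac{(M-1)(P+C)+(M+1)D}{2M},
\end{equation}
and hence
\begin{equation}\label{idB}
D=\frac{2M}{M+1}\,\langle V\rangle_+-\frac{2M-2}{M+1}\,\langle V\rangle_- .
\end{equation}
Equations \eqref{idF} and \eqref{idB} prove \eqref{id} and \eqref{W}.

It remains to count the frames. Only the correlations of the signs matter. The positive family has $M(2M-1)$ of them, so by Carath\'eodory's theorem a mixture of $M(2M-1)+1$ balanced patterns reproduces it. Uncorrelated signs are supplied by a random row of the smallest Sylvester-Hadamard matrix with enough columns. This gives at most $4M-1$ negative frames, and at most $2M^2+3M$ frames in all.

If $M$ is a power of two, the negative family has $2M$ frames and the positive one needs only $2M-1$. For fermions, take the nonconstant rows of the matrix of order $2M$ with equal probability. For bosons, use the matrix of order $M$. Copy each nonconstant row to both wells with probability $1/M$, and use each row with opposite signs in the two wells with probability $1/M^2$. Orthogonality of the columns gives the required correlations, which completes the proof.

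For spin-1 bosons, for example, $D=\frac32\langle V\rangle_+-\langle V\rangle_-$. Two atoms on the same site have the energy $\frac32\cdot1-\frac12=1$. In the same level of different wells they have $\frac32\cdot\frac23-1=0$, and in different levels $\frac32\cdot\frac13-\frac12=0$.

\textit{The least possible cost.}
The cost $W$ is the native interaction phase spent per unit of on-site phase obtained. The corresponding factor in the protocol of \cite{Barbiero} is $M$, whereas \eqref{W} is bounded. Little or nothing can be gained by more elaborate frames.

\textbf{Result 3.} \emph{Suppose that \eqref{id} holds with arbitrary frames, of any range. Then some weight is negative. For fermions $W\ge W_{\rm F}$. For bosons $W\ge2M/(M+1)>W_{\rm B}/2$, and $W\ge W_{\rm B}$ if each frame spreads each orbital over at most two wells.}

Let $W_+$ and $W_-$ be the sums of $|w_f|$ over the positive and the negative weights. For two atoms, $D$ and all $V_u$ are projectors. The rank of $D$ is $LM$. The rank of $V_u$ is $LM(2M-1)$ for fermions and $LM(M+1)/2$ for bosons. The trace of \eqref{id} therefore gives
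\begin{equation}\label{trace}
W_+-W_-=\frac1{2M-1}\quad\text{or}\quad\frac2{M+1},
\end{equation}
respectively. The expectation value of \eqref{id} on a doubly occupied site gives $W_+\ge1$. Since \eqref{trace} is less than one, $W_->0$. The two general bounds follow from $W=2W_+-(W_+-W_-)$.

For two bosons in one orbital, the expectation value of $V_u$ is $\sum_jp_j^2$, where $p_j$ is the weight of the transformed orbital in well $j$. With at most two wells this is at least $1/2$, so $1\le W_+-W_-/2$. Together with \eqref{trace} this gives $W_-\ge(2M-2)/(M+1)$, and hence $W\ge W_{\rm B}$.

\textit{The Hubbard Hamiltonian.}
Negative weights seem to demand a scattering length that changes sign. They can instead be written into the phases of the Raman tones. Decompose
\begin{equation}
A_e=\sum_kA_{ek},\qquad[V,A_{ek}]=kA_{ek}.
\end{equation}
A jump from well $j$ to another well $j'$ changes $V$ by $k=N_{j'}-N_j+1$. For $N$ atoms this gives $|k|<k_0$, where $k_0=N$ for bosons and $k_0=S$ for fermions. The part $A_{ek}$ is resonant at $\nu_e+kU$. A \emph{pulse} of duration $t_p$ drives all these resonances:
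\begin{equation}\label{pulse}
\Omega_\kappa(t)=\frac1{t_p}\sum_{e\in\kappa}\sum_{|k|<k_0}
\frac{\chi_e}{c_e}\,e^{ik\varphi}\,e^{-i(\nu_e+kU)t}.
\end{equation}
In the interaction picture of the first line of \eqref{H}, its resonant terms generate
\begin{equation}\label{R}
e^{i\varphi V}Re^{-i\varphi V},\quad
R=\exp\Big[-i\sum_e(\chi_eA_e+{\rm h.c.})\Big].
\end{equation}
Advancing $\varphi$ by $\theta$ between two pulses thus inserts $e^{-i\theta V}$ between them, for either sign of $\theta$ and with no waiting time. Occupation-resolved tones were used to control an effective interaction in \cite{Cardarelli}, and the phase update is analogous to the virtual gates of \cite{McKay}.

\textbf{Result 4.} \emph{Let $K$ be any one-body Hamiltonian that couples wells at most $\rho\ge1$ apart, with matrix elements bounded by $J$. Let $g$ be real and $T>0$, and assume $0<|U|\le\Delta/4k_0$. For every $n\ge1$ there is a sequence of at most $np$ pulses \eqref{pulse}, with}
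\begin{equation}\label{p}
p=4S^2(\rho^2+2M^2+3M),
\end{equation}
\emph{for which the $N$-atom evolution under \eqref{H} equals $e^{-i(K+gD)T}$, up to known final phases of the occupation states, with an operator-norm error of at most}
\begin{equation}\label{err2}
\frac{\Lambda^2T^2}{2n}+\frac{6np\,\Gamma^2}{t_p}
\left(\frac{2\gamma^2}{\Delta}+\frac1{|U|}\right).
\end{equation}
\emph{Here $\Lambda=2(2\rho+1)SNJ+W|g|N^2/2$ and $\Gamma=72\pi SL^2k_0^2N$.}

The sequence is constructed in the Supplementary material. Choosing first $n$ and then $t_p$ large makes the error as small as desired at fixed $F$, $G$ and $U$. The total time is polynomial in $L$, $N$, $T$ and the inverse error. The number $p$ of pulses per step depends on neither $L$ nor $N$.

There is no restriction on the range of $K$ in the synthetic direction. Result 4 thus covers every graph whose vertices can be placed on distinct sites of the strip with edges at most $\rho$ wells long, with any pattern of fluxes. Periodic, quasiperiodic and amorphous lattices are included, as are cylinders. The coupling $g$ may be attractive even if the atoms repel.

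Interactions along bonds can be obtained too. Store spinless fermions in the $\uparrow$ orbitals and leave the $\downarrow$ orbitals empty. For a set of disjoint bonds $(\alpha,\beta)$, let $v$ exchange $\beta{\uparrow}$ with $\alpha{\downarrow}$ on each bond. On the stored states $v^\dagger Dv=\sum n_\alpha n_\beta$, summed over these bonds. The bonds of a lattice of bounded degree split into a bounded number of such sets. The frames $u_fv$ therefore give an identity like \eqref{id} for its nearest-neighbor interaction.

\textit{Conclusions.}
One pair of Raman beams and a state-dependent tilt replace the separate setups designed for individual geometries. The same beams remove the infinite range of SU($S$)-symmetric interactions, at a cost that is optimal for fermions and within a factor of two of optimal for bosons.

The width of the strip remains limited by the number of internal levels, and the interacting protocol is stroboscopic. The constants in \eqref{p} and \eqref{err2} are crude worst-case values. Higher bands, longer Raman jumps, collisions between different wells, field noise and photon scattering lie outside the model \eqref{H}. We have not assessed the accuracy attainable in a particular experiment.

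\appendix
\section{Supplementary material: crosstalk between tones}

We prove Result 1 by constructing a Floquet normal form. In the interaction picture, the drive \eqref{cw} gives link $e\in\kappa$ the amplitude
\begin{equation}
\sum_{e'\in\kappa}\frac{c_e}{c_{e'}}J_{e'}\,e^{i(\nu_e-\nu_{e'})t}.
\end{equation}
The one-atom Hamiltonian is thus $h(t)=\sum_kh_ke^{ik\Delta t}$, with $h_0=K$. For given $e$ and $k$ at most one $e'$ contributes, and each orbital touches at most 12 links. Bounding row and column sums gives $\|h_k\|\le b$. By \eqref{nu}, a frequency difference is fixed by the channel, $r-r'$ and $j-j'$. Hence at most $2S\cdot5\cdot2L=20SL$ of the $h_k$ are nonzero.

For a periodic matrix function $y(t)=\sum_ky_ke^{ik\Delta t}$, put $|y|=\sum_k\|y_k\|$. The sum of $1/|k|$ over at most $20SL$ distinct nonzero integers is at most $2[1+\ln(20SL)]$. From $(hy)_k=\sum_lh_{k-l}y_l$ we therefore obtain
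\begin{equation}\label{est}
\sum_{k\ne0}\frac{\|(hy)_k\|}{|k|\Delta}\le\xi|y|,\qquad
\|(hy)_0\|\le b|y| .
\end{equation}

We look for $y=1+z$, with $z_0=0$, that solves
\begin{equation}\label{floq}
i\dot y=hy-yh_*,\qquad h_*=(hy)_0 .
\end{equation}
The zeroth harmonic of this equation holds identically. The others read
\begin{equation}
z_k=\Phi(z)_k\equiv\frac{z_k(hy)_0-(hy)_k}{k\Delta}.
\end{equation}
Consider the ball $|z|\le2\xi\le1/2$, on which $|y|\le3/2$. By \eqref{est} and $b/\Delta\le\xi/2$,
\begin{align}
|\Phi(z)|&\le\tfrac32\xi+\tfrac38\xi\le2\xi,\\
|\Phi(z)-\Phi(z')|&\le\left[\xi+\tfrac\xi2\left(\tfrac32+\tfrac12\right)\right]|z-z'|.
\end{align}
The last bracket equals $2\xi\le1/2$, so $\Phi$ is a contraction of the ball and has a fixed point. For this fixed point $\sum_k|k|\|z_k\|$ is finite, so $y$ is continuously differentiable and solves \eqref{floq}. Moreover, $\|h_*-K\|=\|(hz)_0\|\le2b\xi$.

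It follows that
\begin{equation}
\frac d{dt}\left(\mathcal U^\dagger y\,e^{-iKt}\right)
=i\,\mathcal U^\dagger y\,(h_*-K)\,e^{-iKt}
\end{equation}
has norm at most $3b\xi$. Integrating, and using $\|y-1\|\le2\xi$ at both ends, gives \eqref{err1}.

\section{Supplementary material: the pulse sequence}

We prove Result 4. Divide the chain into blocks in two ways, cutting first after wells $2\rho,4\rho,\dots$ and then after wells $\rho,3\rho,\dots$. A bond of length at most $\rho$ crosses at most one of all these cuts. Hence $K=K_1+K_2$, where each term is block diagonal in one of the divisions and has matrix elements bounded by $J$. With $\tau=T/n$, one step is
\begin{equation}\label{step}
\mathcal T=e^{-i\tau K_1}e^{-i\tau K_2}\prod_fu_f^\dagger e^{-i\tau gw_fV}u_f .
\end{equation}
By \eqref{id}, its generators $H_i$ add up to $K+gD$. Their norms add up to at most $\Lambda$, because $\|K_i\|\le(2\rho+1)SNJ$ and $\|V\|\le N^2/2$. The first-order Trotter bound \cite{Childs} states that
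\begin{equation}
\Big\|\prod_ie^{-i\tau H_i}-e^{-i\tau\sum_iH_i}\Big\|
\le\frac{\tau^2}2\sum_{i<i'}\|[H_i,H_{i'}]\| .
\end{equation}
The right side is at most $\tau^2\Lambda^2/2$. Summing over $n$ steps gives the first term of \eqref{err2}.

Next we factor the single-particle unitaries, following the idea of \cite{Reck}. Let $v$ act on a block of $d$ orbitals. The $s=1$ links connect the block, so we can pick a spanning tree and one of its leaves. A rotation \eqref{R} on a single link, with $|\chi_e|\le\pi/2$, can cancel either of the two components of a vector on that link. Working along the tree toward the chosen leaf, $d-1$ rotations concentrate the corresponding column of $v^\dagger$ on it. By unitarity the leaf then decouples, and we delete it and repeat. Thus $v$ is a diagonal unitary times at most $d(d-1)/2$ rotations.

Rotations in different blocks share one pulse. Each $e^{-i\tau K_i}$ then needs at most $2\rho^2S^2$ pulses, and each $u_f$ or $u_f^\dagger$ at most $2S^2$. This gives \eqref{p}.

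The diagonal unitaries commute with $V$. They can be moved to the end of the sequence by changing the phases of the later $\chi_e$. Up to a final diagonal factor, $\mathcal T^n$ is then $\cdots R_2e^{-i\theta_2V}R_1e^{-i\theta_1V}$, where some $\theta_l$ may vanish. Up to another final diagonal factor, this is the product of the operators \eqref{R} with $\varphi_l=\theta_1+\dots+\theta_l$. The return from the interaction picture is also diagonal.

It remains to bound the error of one pulse. Its exact interaction-picture Hamiltonian is
\begin{align}
H_I={}&\frac1{t_p}\sum_\kappa\sum_{e,e'\in\kappa}\sum_{k,k'}
\frac{c_e}{c_{e'}}\,\chi_{e'}e^{ik'\varphi}A_{ek}\nonumber\\
&\times e^{i[\nu_e-\nu_{e'}+(k-k')U]t}+{\rm h.c.}
\end{align}
Let $H_I'$ contain the terms with $e=e'$, and $H_I''$ those with both $e=e'$ and $k=k'$. The latter generates \eqref{R} exactly.

There are at most $18SL^2$ pairs $(e,e')$ and $4k_0^2$ pairs $(k,k')$. Also $\|A_{ek}\|\le\|A_e\|\le N$, because $A_{ek}$ is a Fourier coefficient of $e^{i\varphi V}A_ee^{-i\varphi V}$. The norms of the terms therefore add up to at most $\gamma\Gamma/t_p$ in $H_I$, and to at most $\Gamma/t_p$ in $H_I'$ and in $H_I''$.

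For two Hamiltonians $H_a$ and $H_b$, let $Q(t)$ be the integral of $H_a-H_b$ from the start of the pulse. Integrating $\mathcal U_b^\dagger\mathcal U_a-1=-i\int\mathcal U_b^\dagger\dot Q\,\mathcal U_a\,dt$ by parts gives the known estimate \cite{Burgarth}
\begin{equation}\label{parts}
\|\mathcal U_a-\mathcal U_b\|\le\max_t\|Q\|
\Big[1+\int(\|H_a\|+\|H_b\|)\,dt\Big].
\end{equation}
Every term of $H_I-H_I'$ oscillates at a frequency of at least $\Delta-2k_0|U|\ge\Delta/2$ in modulus. For this pair $\|Q\|\le4\gamma\Gamma/(\Delta t_p)$, and the bracket in \eqref{parts} is at most $3\gamma\Gamma$. Every term of $H_I'-H_I''$ oscillates at a frequency of at least $|U|$. For this pair $\|Q\|\le2\Gamma/(|U|t_p)$, and the bracket is at most $3\Gamma$. The error of one pulse is thus at most
\begin{equation}
\frac{12\gamma^2\Gamma^2}{\Delta\,t_p}+\frac{6\Gamma^2}{|U|\,t_p}.
\end{equation}
Adding the errors of at most $np$ pulses gives the second term of \eqref{err2}.

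\end{document}
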